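\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The Vlasov-Cahn-Hilliard equation without mollification:\\ existence, uniqueness and hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
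\maketitle

\begin{abstract}
Takata and Noguchi describe phase transitions by a Vlasov equation with relaxation whose potential $-\kappa\Delta\varrho+V(\varrho)$ is a local function of the density. The force loses three derivatives, and rigorous results have so far required mollifying it. We treat the model itself, in any dimension and for any smooth $V$, including the van der Waals potential. For Sobolev data near a local Maxwellian and a small scale parameter $\eps$, we prove that a unique solution exists on any time interval on which the local degenerate Cahn-Hilliard equation has a smooth positive solution. The densities converge to that solution, with an error $O(\eps^2)$ for well-prepared data. The kinetic solution is global when the limit approaches a stable, possibly phase separated, equilibrium. The proof separates capillary waves from an incompressible kinetic flow, which is controlled by an averaging lemma and a Penrose inequality.
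\end{abstract}

\section{Introduction}

This paper is about the local Vlasov-Cahn-Hilliard equation
\begin{equation}\label{eq:V}
\begin{cases}
\eps^2\p_tf_\eps+\eps\,\xi\cdot\nabla_xf_\eps-\eps\nabla\Phi_\eps\cdot\nabla_\xi f_\eps=\varrho_\eps M(\xi)-f_\eps,\qquad t\ge0,\ x\in\T^d,\ \xi\in\R^d,\\[3pt]
\varrho_\eps=\int_{\R^d}f_\eps\diff\xi,\qquad \Phi_\eps=-\kappa\Delta\varrho_\eps+V(\varrho_\eps),
\end{cases}
\end{equation}
with $f_\eps(0)=f^0\ge0$. Here $d\ge1$, $\T^d=(\R/2\pi\mathbb Z)^d$ and $\kappa>0$. The Maxwellian is $M(\xi)=(2\pi)^{-d/2}e^{-|\xi|^2/2}$; other temperatures reduce to this one by scaling. We only assume that
\[
V=W'\in C^\infty(I)\quad\text{for some open interval } I\subset(0,\infty).
\]
This is the model of \cite{TN} with constant collision frequency. The van der Waals fluid corresponds to
\begin{equation}\label{eq:vdW}
I=(0,1),\qquad V(\varrho)=-\log(1-\varrho)+\frac{\varrho}{1-\varrho}-c\varrho,\qquad c>0.
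\end{equation}

We write $\|\cdot\|_s$ for the norm of $H^s(\T^d)$, and $\|f\|_{s,q}=\|\jx^qf\|_{H^s(\T^d\times\R^d)}$ for the norm of the weighted space $H^s_q$. We fix an integer $n\ge d+10$, set $m=2n$ and $q=d+3$, and work in the space $\cX$ with norm
\[
\|f\|_{\cX}=\|f\|_{m,q}+\|f\|_{m-4,3q}+\Big\|\int_{\R^d}f\diff\xi\Big\|_{m+1}.
\]
A \emph{solution} of \eqref{eq:V} on $[0,T]$ is a function in $L^\infty(0,T;\cX)$ which satisfies the equation and whose density takes values in a compact subset of $I$. By the equation and Sobolev embedding, it is a classical solution.

\subsection{The macroscopic limit}

The first two moments of \eqref{eq:V}, with $J_\eps=\int\xi f_\eps\diff\xi$, are
\[
\eps\p_t\varrho_\eps+\dv J_\eps=0,\qquad
\eps\p_tJ_\eps+\dv\int\xi\otimes\xi f_\eps\diff\xi+\varrho_\eps\nabla\Phi_\eps=-\frac{J_\eps}\eps .
\]
If $f_\eps\approx\varrho_\eps M$, they lead to the degenerate Cahn-Hilliard equation
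\begin{equation}\label{eq:CH}
\p_t\bar\varrho=\mathcal C(\bar\varrho):=\dv\Big(\bar\varrho\,\nabla\big(-\kappa\Delta\bar\varrho+V(\bar\varrho)+\log\bar\varrho\big)\Big).
\end{equation}
This computation is made formally in \cite{TN}. Our first result constructs the solutions $f_\eps$ and justifies the limit.

\begin{theorem}[Existence, uniqueness and limit $\eps\to0$]\label{thm:main}
Let $\bar\varrho\in C([0,T];H^{m+1})$ be a solution of \eqref{eq:CH} with values in $I$, and let $R_0>0$. There are $\delta_0,\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and
\begin{equation}\label{eq:data}
f^0\ge0,\qquad\|f^0\|_{\cX}\le R_0,\qquad\|f^0-\bar\varrho(0)M\|_{0,q}\le\delta_0,
\end{equation}
then \eqref{eq:V} has a unique solution on $[0,T]$. It is nonnegative and, for $0\le t\le T$,
\begin{gather}
\|f_\eps(t)\|_{\cX}\le C,\qquad\|f_\eps(t)-\varrho_\eps(t)M\|_{m-4,3q}\le C\big(e^{-t/(2\eps^2)}+\eps\big),\label{eq:bounds}\\
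\|\varrho_\eps(t)-\bar\varrho(t)\|_0\le C\big(\|\varrho_\eps(0)-\bar\varrho(0)\|_0+\eps\|J_\eps(0)\|_1+\eps^2\big).\label{eq:rate}
\end{gather}
\end{theorem}

The second result concerns large times. Equation \eqref{eq:CH} dissipates the free energy
\[
\cG(\varrho)=\int_{\T^d}\Big(\frac\kappa2|\nabla\varrho|^2+W(\varrho)+\varrho\log\varrho\Big)\diff x .
\]
Let $\cM$ be a compact subset of $H^{m+1}$ whose elements take values in $I$ and share the same mass and the same free energy $\cG(\cM)$. Let $\dist$ be the distance in $H^{m-1}$. We call $\cM$ \emph{stable} if, for some $\eta_0>0$, we have $\cG(\varrho)>\cG(\cM)$ for all $\varrho\in H^{m+1}$ of that mass with $0<\dist(\varrho,\cM)\le\eta_0$. We take $\eta_0$ so small that these functions have values in a fixed compact subset of $I$.

\begin{theorem}[Global solutions]\label{thm:global}
Let $\cM$ be stable. Let $\bar\varrho\in C([0,\infty);H^{m+1})$ be a bounded solution of \eqref{eq:CH}, with values in $I$, such that $\dist(\bar\varrho(t),\cM)\to0$ as $t\to\infty$. For $R_0>0$ and $0<\eta\le\eta_0$ there are $\delta_0,\eps_0,C,T$ with the following property. If $\eps\le\eps_0$ and $f^0$ satisfies \eqref{eq:data} and has the mass of $\bar\varrho$, then the solution of \eqref{eq:V} is global. It satisfies \eqref{eq:bounds} for all $t\ge0$, and $\dist(\varrho_\eps(t),\cM)<\eta$ for all $t\ge T$.
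\end{theorem}

\begin{remark}
$\bullet$ Every $\bar\varrho(0)\in H^{m+1}$ with values in $I$ generates a solution of \eqref{eq:CH} for some $T>0$, by standard parabolic theory. Neither $\bar\varrho$ nor $T$ has to be small. No convexity of $W$ is used, so spinodal decomposition is covered.\\
$\bullet$ The number $\delta_0$ does not depend on $\eps$. The initial flux $J_\eps(0)/\eps$ may therefore be of order $1/\eps$. For $f^0=\bar\varrho(0)M$ the error in \eqref{eq:rate} is $O(\eps^2)$.\\
$\bullet$ In Theorem~\ref{thm:global}, $\bar\varrho$ may be any element of $\cM$. For \eqref{eq:vdW}, the set of all minimizers of $\cG$ with a given mean $\varrho_*\in(0,1)$ is stable, by the usual maximum principle and elliptic regularity arguments. Its elements are not constant if $V'(\varrho_*)+1/\varrho_*<-\kappa$.
\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:est} proves Sobolev estimates which are uniform in $\eps$ and in time. Theorems~\ref{thm:main} and~\ref{thm:global} are deduced in Section~\ref{sec:limit}, and Section~\ref{sec:concl} lists what remains open. The appendices contain the averaging and Penrose estimates, the construction of approximate solutions, and the proof of uniqueness.

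\subsection{Literature review and method}

\paragraph{Kinetic models of phase transition}
The first rigorous result on the model of \cite{TN} is due to Elbar, Mason, Perthame and Skrzeczkowski \cite{EMPS}. They take $V=0$, replace the capillary term by a mollified nonlocal one, and obtain a nonlocal Cahn-Hilliard equation from finite energy solutions. The mollifier is then removed at the macroscopic level in \cite{EPS}; see \cite{ES} for a related limit. The paper \cite{EMPS} leaves open the direct passage from the kinetic equation to \eqref{eq:CH} and the inclusion of a double-well potential. It also asks whether the kinetic equation has solutions at all when the potential is a function of the density. Theorem~\ref{thm:main} settles these points for the unmollified model, in the class of strong solutions near local Maxwellians.

\paragraph{Singular Vlasov equations}
If the potential is strictly smoother than the density, the Cauchy problem is locally well posed in Sobolev spaces \cite{Chaub}. The case $\Phi=\varrho$ is the Vlasov-Benney equation. Like the kinetic incompressible Euler equation, it is ill posed near unstable velocity profiles \cite{BN,HKN,Baradat}, so some restriction on the profile is to be expected in Theorem~\ref{thm:main}. It is well posed for one-bump profiles when $d=1$ \cite{BB}, and under a Penrose condition in any dimension by the work of Han-Kwan and Rousset \cite{HKR}. Their method is extended to thick sprays in \cite{EHK}. In these works the force loses at most one derivative. We know of no existence result with the loss of three derivatives found in \eqref{eq:V}.

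\paragraph{Capillary fluids}
The Euler-Korteweg system is well posed by the gauge method of Benzoni-Gavage, Danchin and Descombes \cite{BDD}. Its high-friction limit towards smooth solutions of the Cahn-Hilliard equation is obtained by relative energy in \cite{LT,GT,EGSS}. Such arguments start from given weak solutions, which are not available for \eqref{eq:V}.

\paragraph{Method}
At high frequency, \eqref{eq:V} carries two kinds of motion. One consists of capillary waves, with time frequency of order $|k|^2$ at wave number $k$. The other is an almost incompressible kinetic flow, with time frequency of order $|k|$. We describe the first by a velocity potential and the second by a pressure. Each acts on the other with a loss of derivatives, which we remove by normal forms, using the gap between $|k|$ and $|k|^2$.

Several tools are borrowed. The gauge comes from \cite{BDD}. Lemma~\ref{lem:K} is a version of the smoothing estimate of \cite{HKR}, itself related to averaging lemmas \cite{GLPS}, and we follow \cite{HKR} in using a Penrose condition as ellipticity. We use it in the manner of Kato's smooth perturbations \cite{Kato}. Good unknowns and normal forms go back to \cite{Alinhac,Shatah}, and the relaxation of constraints in \eqref{eq:ext} resembles the constraint damping of \cite{BFHR}.

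\section{Extended system and uniform estimates}\label{sec:est}

From now on we drop the index $\eps$, set $\nu=1/\eps$, and measure time in units of $\eps$. The time interval becomes $[0,\nu T]$ and the equation becomes
\[
\cT f=\nu(\varrho M-f),\qquad \cT:=\p_t+\xi\cdot\nabla_x-\nabla\Phi\cdot\nabla_\xi .
\]
We set $|D|=(-\Delta)^{1/2}$ and $\cR=\Delta^{-1}\nabla\otimes\nabla$. The operators $|D|^{-1}$, $\Delta^{-1}$ and $\cR$ vanish on constants. The projections on the frequencies $|k|>N$ and $|k|\le N$ are $\Pi_{>N}$ and $\Pi_{\le N}$, and $\cH=H^0_q$.

We study a larger system, in which $\varrho$ and a velocity potential $\psi$ are independent of $f$. Put
\[
u=\nabla\psi,\qquad g=f-\varrho M,\qquad e=\int g\diff\xi,\qquad J=\int\xi g\diff\xi,\qquad P=\int\xi\otimes\xi\,g\diff\xi .
\]
Fix an even $\Theta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near $0$. For $\mu\in[0,1]$, let $Q$ be the Fourier multiplier with symbol $\Theta(\mu k)$. The \emph{extended system} is
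\begin{subequations}\label{eq:ext}
\begin{gather}
\p_t\varrho+\dv(\varrho u)=0,\label{eq:ext1}\\
\p_t\psi+\nu\psi+\tfrac12|u|^2+\Phi+\log\varrho=Q\varpi,\label{eq:ext2}\\
\cT f=\nu(\varrho M-f),\qquad\Phi=-\kappa\Delta\varrho+V(\varrho)+\mu\Delta^2\psi,\label{eq:ext3}\\
\dv(\varrho\nabla\varpi)=-\dv\dv(P-\varrho u\otimes u)+2|D|\dv\big(J-(\varrho+e)u\big)+\Delta e .\label{eq:ext4}
\end{gather}
\end{subequations}
The functions $\psi$ and $\varpi$ have mean zero, and \eqref{eq:ext2} holds up to a function of time. We call a state \emph{compatible} if $e=0$ and $\dv(J-\varrho u)=0$. For $\mu=0$ and compatible data, \eqref{eq:ext} is equivalent to \eqref{eq:V} (Lemma~\ref{lem:equiv}). The last two terms of \eqref{eq:ext4} then vanish. They are there because without them the Penrose function of Lemma~\ref{lem:Penrose} would have a zero. Note that \eqref{eq:ext3} can be written
\begin{equation}\label{eq:g}
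(\cT+\nu)g=-(\p_t\varrho+\xi\cdot\nabla\varrho+\varrho\,\xi\cdot\nabla\Phi)M .
\end{equation}

Let $I_0\subset I$ be a compact interval, $R\ge1$ and $\delta\le1$. We assume, on some time interval $[0,t_1]$,
\begin{equation}\label{eq:H}\tag{H}
\varrho\in I_0,\qquad\|\varrho\|_{m-1}\le R,\qquad\|u\|_{m-1}+\|g\|_{m-5,2q}\le\delta,
\end{equation}
and we estimate
\[
A=\|\varrho\|_{m+1},\qquad U=\|u\|_m,\qquad G=\|g\|_{m,q},\qquad Z=A+U+G .
\]
In this section the constants $C,c,\delta,\nu_0$ depend only on $d,m,\kappa,V,\Theta,I_0,R$. Note that $A\ge c$. A solution is called \emph{smooth} if it is $C^\infty$ and all derivatives of $f$ decay rapidly in $\xi$.

\begin{theorem}[Uniform estimates]\label{thm:unif}
There are $\delta,\nu_0,C$ such that, for $\nu\ge\nu_0$ and $0<\mu\le1$, every smooth solution of \eqref{eq:ext} satisfying \eqref{eq:H} on $[0,t_1]$ has the following properties on $[0,t_1]$.
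\begin{enumerate}
\item[(A)] $Z(t)\le CZ(0)$.
\item[(B)] If $Z(0)\le R_1$ and $\nu$ is large in terms of $R_1$, then for $(s,q')=(0,q)$ and $(s,q')=(m-4,3q)$,
\[
\|g(t)\|_{s,q'}\le Ce^{-\nu t/2}\|g(0)\|_{s,q'}+C(R_1)/\nu .
\]
\end{enumerate}
\end{theorem}

We first record some consequences of \eqref{eq:H}. Both $\nabla\Phi$ and $\varpi$ are bounded in $H^{m-5}$. Since $m-5>n+3+d$, Sobolev embedding gives
\begin{equation}\label{eq:low}
\|(\varrho,u,\nabla\Phi,\varpi)\|_{C^{n+3}}\le C,\qquad|\p^\gamma_{x,\xi}g|\le C\delta\jx^{-2q}\quad(|\gamma|\le n+3).
\end{equation}
By \eqref{eq:ext2}, $(\p_t+\nu+\mu\Delta^2)u$ is bounded in $H^{m-6}$. Hence
\begin{equation}\label{eq:lambda}
\lambda(t):=\|u(t)\|_{C^{n+1}}\le C(e^{-\nu t}+\nu^{-1}).
\end{equation}
The equations also give the pointwise bounds
\begin{equation}\label{eq:dt}
|\p_t\varrho|\le C\lambda,\qquad|\p_tu|+|\p_tJ|\le C\nu,\qquad|\cT\p^\gamma_{x,\xi}f|\le C\nu\jx^{-2q}\quad(|\gamma|\le n).
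\end{equation}
In every product below, at most one factor carries more derivatives than \eqref{eq:low} allows, and we put the other factors in $L^\infty$. We also use that, if a symbol $\Lambda(k)$ is Lipschitz on $\mathbb Z^d$, then
\begin{equation}\label{eq:comm}
\|[\Lambda(D),a]\|_{L^2\to L^2}\le\operatorname{Lip}(\Lambda)\sum_l|l||\hat a(l)|\le C\operatorname{Lip}(\Lambda)\|a\|_{C^{d+2}} .
\end{equation}
This applies to $\nabla\cR$ and, uniformly in $\mu$, to $\nabla Q$. We write $O_1(Z)$ and $O_\cH(Z)$ for terms bounded by $CZ$ in $H^1(\T^d)$ and in $\cH$.

\medskip
The highest derivatives solve a linear system, which we now describe. For $h\in\cH$ define
\[
\cB_0h=\int h\diff\xi-2|D|^{-1}\dv\int\xi h\diff\xi-\cR:\int\xi\otimes\xi\,h\diff\xi,\qquad
\cB h=\cB_0h+2|D|^{-1}\dv\Big(u\int h\diff\xi\Big),
\]
where the mean of $\cB_0h$ is removed. Put $b=\nabla_\xi f/\varrho$, $\zeta=2(J/\varrho-u)$ and
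\[
\mathcal N\chi=\varrho M\Delta\chi+\nabla_\xi f\cdot\big[((\xi-u)\cdot\nabla)\nabla\chi-(\zeta\cdot\nabla)\nabla Q\chi\big].
\]
For $j\in\{0,n\}$, the system for $(r,\chi,h)$, with $r$ and $\chi$ of mean zero, is
\begin{subequations}\label{eq:L}
\begin{gather}
\p_tr+u\cdot\nabla r+\varrho\Delta\chi+(2j+1)\nabla\varrho\cdot\nabla\chi=S_1,\label{eq:L1}\\
(\p_t+\nu+\mu\Delta^2)\chi+u\cdot\nabla\chi+Q(\zeta\cdot\nabla\chi)=\kappa\Delta r+Q(\varrho^{-1}\cB h)+S_2,\label{eq:L2}\\
(\cT+\nu)h=b\cdot\nabla Q\cB h+\mathcal N\chi+S_3 .\label{eq:L3}
\end{gather}
\end{subequations}
Write the Leibniz rule in $x$ as $\Delta^n(a_1a_2)=\sum_{|\beta|+|\gamma|=m}c_{\beta\gamma}\,\p^\beta a_1\,\p^\gamma a_2$, and set
\[
\Gamma(\varphi)=\sum_{|\beta|>n}c_{\beta\gamma}\,\nabla\p^\beta\varphi\cdot\nabla_\xi\p^\gamma f .
\]
The terms with $|\beta|=m$ add up to $\nabla\Delta^n\varphi\cdot\nabla_\xi f$.

\begin{proposition}[Equations for the highest derivatives]\label{prop:top}
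The functions $r=\Delta^n\varrho$, $\chi=\Delta^n\psi$ and $h=\Delta^ng+\Gamma(\psi)$ solve \eqref{eq:L} with $j=n$, and
\[
\|S_1\|_1\le C(U+\lambda A),\qquad\|S_2\|_1\le CZ,\qquad\|S_3\|_\cH\le C(\nu U+A+G),\qquad\|\Gamma(\psi)\|_\cH\le CU .
\]
\end{proposition}

\begin{proof}
The bound on $\Gamma(\psi)$ follows from \eqref{eq:low}.

\emph{Density.} Apply $\Delta^n$ to $\p_t\varrho+\nabla\psi\cdot\nabla\varrho+\varrho\Delta\psi=0$. The terms containing $m+1$ or more derivatives of $\varrho$ or $\psi$ are those displayed in \eqref{eq:L1}. The others are products $\p^\beta\varrho\,\p^\gamma\psi$ with $|\beta|+|\gamma|=m+2$ and $2\le|\beta|,|\gamma|\le m$. Their $H^1$ norm is at most $C(U+\lambda A)$.

\emph{Pressure.} Elliptic regularity in \eqref{eq:ext4} gives $\|\varpi\|_m\le CZ$. Since $\Delta(\varrho\varpi)=\dv(\varrho\nabla\varpi)+\dv(\varpi\nabla\varrho)$, we have, up to a constant,
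\begin{equation}\label{eq:varpi}
\varrho\varpi=\cB_0g+\cR:(\varrho u\otimes u)+2|D|^{-1}\dv\big((\varrho+e)u\big)+\Delta^{-1}\dv(\varpi\nabla\varrho).
\end{equation}
The last term is bounded by $CZ$ in $H^{m+1}$. Applying $\Delta^n$, we find
\[
\varrho\Delta^n\varpi=\cB\Delta^ng+2\cR:(\varrho u\otimes\nabla\chi)+2|D|^{-1}\dv\big((\varrho+e)\nabla\chi\big)+O_1(Z).
\]
Now $\Delta^ng=h-\nabla\chi\cdot\nabla_\xi f$, up to terms which are $O_\cH(U)$ together with their gradient in $x$. Integration by parts in $\xi$ gives
\[
\cB(\nabla\chi\cdot\nabla_\xi f)=2|D|^{-1}\dv\big((\varrho+e)\nabla\chi\big)+2\cR:(J\otimes\nabla\chi).
\]
Therefore $\varrho\Delta^n\varpi=\cB h-\cR:(\varrho\zeta\otimes\nabla\chi)+O_1(Z)$. By \eqref{eq:comm}, $\cR:(\varrho\zeta\otimes\nabla\chi)=\varrho\zeta\cdot\nabla\chi+O_1(U)$, and so
\begin{equation}\label{eq:topvarpi}
\Delta^n\varpi=\varrho^{-1}\cB h-\zeta\cdot\nabla\chi+O_1(Z).
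\end{equation}

\emph{Potential.} We have $\frac12\Delta^n|u|^2=u\cdot\nabla\chi+O_1(U)$ and $\Delta^n(V(\varrho)+\log\varrho)=O_1(A)$. Thus \eqref{eq:ext2} and \eqref{eq:topvarpi} give \eqref{eq:L2}.

\emph{Kinetic equation.} Write \eqref{eq:g} as
\[
(\p_t+\xi\cdot\nabla_x+\nu)g=\nabla\Phi\cdot\nabla_\xi f-(\p_t\varrho+\xi\cdot\nabla\varrho)M
\]
and apply $\Delta^n$. In the force term, the contributions with $1\le|\beta|\le n$ are $O_\cH(A+G)$. Since $\p_tr=-\varrho\Delta\chi$ up to a term bounded by $CZ$ in $L^2$, we get
\[
(\cT+\nu)\Delta^ng=\Gamma(\Phi)+\varrho M\Delta\chi+O_\cH(Z).
\]
On the other hand, by \eqref{eq:dt},
\[
(\cT+\nu)\Gamma(\psi)=\Gamma(\p_t\psi+\nu\psi)+\nabla_\xi f\cdot(\xi\cdot\nabla)\nabla\chi+O_\cH(\nu U).
\]
We add the two identities. By \eqref{eq:ext2},
\begin{align*}
\Gamma(\Phi+\p_t\psi+\nu\psi)&=\Gamma\big(Q\varpi-\log\varrho-\tfrac12|u|^2\big)\\
&=\nabla_\xi f\cdot\big[\nabla Q\Delta^n\varpi-(u\cdot\nabla)\nabla\chi\big]+O_\cH(Z).
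\end{align*}
Finally, \eqref{eq:topvarpi} and \eqref{eq:comm} show that $\nabla Q\Delta^n\varpi=\varrho^{-1}\nabla Q\cB h-(\zeta\cdot\nabla)\nabla Q\chi$, up to a term bounded by $CZ$ in $L^2$. This is \eqref{eq:L3}.
\end{proof}

The next three statements estimate solutions of linear equations. They assume \eqref{eq:H} and $\nu\ge\nu_0$, and they allow $\mu=0$. They will be applied to smooth functions and to differences of solutions of \eqref{eq:V}, for which all the computations are legitimate. The first one says that the pressure term in \eqref{eq:L3} causes no loss of derivative. It is proved in Appendix~\ref{app:avg}, where $\delta$ is chosen.

\begin{lemma}[The incompressible kinetic flow]\label{lem:kin}
If $(\cT+\nu)h=b\cdot\nabla Q\cB h+S$, then
\[
\|h(t)\|_\cH\le Ce^{-\nu t/2}\|h(0)\|_\cH+C\int_0^te^{-\nu(t-s)/2}\|S(s)\|_\cH\diff s .
\]
\end{lemma}

The term $\mathcal N\chi$ still loses one derivative. We remove it with the continuity equation.

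\begin{proposition}[Kinetic estimate]\label{prop:kin}
Solutions of \eqref{eq:L} satisfy
\begin{align*}
\|h(t)\|_\cH\le{}&\frac C\nu\|r(t)\|_1+Ce^{-\nu t/2}\big(\|h(0)\|_\cH+\|r(0)\|_1\big)\\
&+C\int_0^te^{-\nu(t-s)/2}\big(\nu\|\chi\|_1+\|r\|_1+\|S_1\|_0+\|S_3\|_\cH\big)\diff s .
\end{align*}
\end{proposition}

\begin{proof}
We can write $\mathcal N\chi$ as a finite sum $\sum_ia_i(t,x,\xi)\Lambda_i\Delta\chi$. Here the $\Lambda_i$ are Fourier multipliers with symbols bounded by $1$ and, by \eqref{eq:low} and \eqref{eq:dt},
\begin{equation}\label{eq:profile}
|a_i|+|\nabla_xa_i|\le C\jx^{1-2q},\qquad|\cT a_i|\le C\nu\jx^{2-2q}.
\end{equation}
Let $\phi_i=\Lambda_i\Pi_{>\nu}(r/\varrho)$, so that $\nu\|\phi_i\|_0+\|\phi_i\|_1\le C\|r\|_1$. We split $\Delta\chi$ at the frequency $\nu$ and use \eqref{eq:L1} on the high frequencies. This gives
\[
\|\Lambda_i\Delta\chi+\p_t\phi_i\|_0\le C\big(\nu\|\chi\|_1+\|r\|_1+\|S_1\|_0\big).
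\]
By \eqref{eq:profile}, both $(\cT+\nu)(a_i\phi_i)-a_i\p_t\phi_i$ and $b\cdot\nabla Q\cB(a_i\phi_i)$ are $O_\cH(\|r\|_1)$. Hence $h+\sum_ia_i\phi_i$ satisfies the equation of Lemma~\ref{lem:kin}, with a source bounded by a constant times the bracket in the integral above. Since $\|a_i\phi_i\|_\cH\le C\|r\|_1/\nu$, the result follows.
\end{proof}

In the other direction, the source $p=Q(\varrho^{-1}\cB h)$ in \eqref{eq:L2} is only in $L^2$, while the energy of the waves requires $H^1$. We absorb its high frequencies in the density. For $\theta\in[1/\nu,1]$, set
\[
\tilde r=r+\kappa^{-1}\Delta^{-1}\Pi_{>\theta\nu}\,p,\qquad E=\frac12\int_{\T^d}\big(\varrho^{j+1}|\nabla\chi|^2+\kappa\varrho^j|\nabla\tilde r|^2\big)\diff x .
\]
Then $\|\tilde r-r\|_1\le C\|h\|_\cH/(\theta\nu)$, and the right-hand side of \eqref{eq:L2} equals $\kappa\Delta\tilde r+\Pi_{\le\theta\nu}p+S_2$.

\begin{proposition}[Estimate of the capillary waves]\label{prop:fluid}
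The function $\tilde r$ solves \eqref{eq:L1} with a source $\tilde S_1$ such that
\begin{equation}\label{eq:S1}
\|\tilde S_1\|_1\le\|S_1\|_1+C\theta^{-1}\big(\|h\|_\cH+\|\chi\|_1+\nu^{-1}\|S_3\|_\cH\big).
\end{equation}
Moreover,
\begin{multline}\label{eq:E}
E'+c\nu\|\chi\|_1^2+c\mu\|\nabla\Delta\chi\|_0^2\\
\le C\lambda\|\tilde r\|_1^2+C\|\chi\|_1\big(\|\tilde r\|_1+\|\nabla S_2\|_0+\theta\nu\|h\|_\cH\big)+C\|\tilde r\|_1\|\tilde S_1\|_1 .
\end{multline}
\end{proposition}

\begin{proof}
Take the moments of order at most two of \eqref{eq:L3}, and use \eqref{eq:dt} and \eqref{eq:profile}. We find $\p_tp=p_1+p_2$ with
\[
\|p_1\|_{-1}\le C(\|h\|_\cH+\|\chi\|_1),\qquad\|p_2\|_0\le C(\nu\|h\|_\cH+\|S_3\|_\cH).
\]
We have $\tilde S_1=S_1+\kappa^{-1}(\p_t+u\cdot\nabla)\Delta^{-1}\Pi_{>\theta\nu}p$ and $\|\Pi_{>\theta\nu}p_2\|_{-1}\le C\|p_2\|_0/(\theta\nu)$. This proves \eqref{eq:S1}.

We now differentiate $E$. The time derivatives of the weights and the transport by $u$ contribute at most $C\lambda E$. The term $Q(\zeta\cdot\nabla\chi)$ contributes at most $C\|\chi\|_1^2$, because $\varrho^{j+1}Q\,\zeta\cdot\nabla$ is skew-adjoint up to a bounded operator, by \eqref{eq:comm}. Friction and viscosity contribute at most
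\[
-c\nu\|\chi\|_1^2-c\mu\|\nabla\Delta\chi\|_0^2+C\|\chi\|_1^2 .
\]
The multiples of $\|\chi\|_1^2$ are absorbed for $\nu\ge\nu_0$. The sources $\Pi_{\le\theta\nu}p$, $S_2$ and $\tilde S_1$ give the corresponding terms of \eqref{eq:E}. There remains $\kappa$ times
\begin{multline*}
-\int\dv(\varrho^{j+1}\nabla\chi)\Delta\tilde r+\int\dv(\varrho^j\nabla\tilde r)\big(\varrho\Delta\chi+(2j+1)\nabla\varrho\cdot\nabla\chi\big)\\
=j\int\varrho^j\nabla\varrho\cdot(\nabla\chi\,\Delta\tilde r+\nabla\tilde r\,\Delta\chi)+O(\|\tilde r\|_1\|\chi\|_1).
\end{multline*}
Since $\nabla\chi\,\Delta\tilde r+\nabla\tilde r\,\Delta\chi=\dv(\nabla\chi\otimes\nabla\tilde r+\nabla\tilde r\otimes\nabla\chi)-\nabla(\nabla\chi\cdot\nabla\tilde r)$, the last integral is also $O(\|\tilde r\|_1\|\chi\|_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We use the functions of Proposition~\ref{prop:top}. Note that $\|\chi\|_1$ is comparable to $U$.

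\emph{Step 1: the kinetic norm.} Define $y$ by
\[
y'+\tfrac\nu2y=\nu U+A+G,\qquad y(0)=Z(0).
\]
Proposition~\ref{prop:kin} gives $\|h\|_\cH\le C(y+A/\nu)$. For $|\beta|\le m$, \eqref{eq:g} gives $(\cT+\nu)\p_\xi^\beta g=O_\cH(A+G)$, so the $L^2$ estimate for transport equations yields $\|\p^\beta_\xi g\|_\cH\le Cy$. By Plancherel's theorem, $G\le C\|\Delta^ng\|_\cH+C\sum_{|\beta|\le m}\|\p_\xi^\beta g\|_\cH$. Hence
\begin{equation}\label{eq:G}
\|h\|_\cH+G\le C(y+U+A/\nu).
\end{equation}
Let $Y=1+\|\tilde r\|_1+y+U$. Since $A\le C(1+\|\tilde r\|_1+\|h\|_\cH)$, we deduce, for large $\nu$,
\begin{equation}\label{eq:y}
Z+\|h\|_\cH\le CY,\qquad(y^2)'+\tfrac\nu2y^2\le C\big(\nu U^2+Y^2/\nu\big).
\end{equation}

\emph{Step 2: the energy.} By \eqref{eq:S1} and \eqref{eq:G}, $\|\tilde S_1\|_1\le C_\theta\big(y+U+(\lambda+\nu^{-1})Y\big)$. Thus \eqref{eq:E} becomes
\[
E'+c\nu U^2+c\mu\|\nabla\Delta\chi\|_0^2\le C\theta\nu U(y+U)+C_\theta Y(y+U)+C_\theta(\lambda+\nu^{-1})Y^2 .
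\]
We bound the middle term on the right by $\theta\nu(y^2+U^2)+C_\theta Y^2/\nu$, and add $\theta^{1/2}$ times the second inequality in \eqref{eq:y}. Then we fix $\theta$ small. With \eqref{eq:lambda}, the functional $\mathcal E_0=E+\theta^{1/2}y^2$ satisfies
\begin{equation}\label{eq:E0}
\mathcal E_0'+c_1\nu(U^2+y^2)+c_1\mu\|\nabla\Delta\chi\|_0^2\le C(e^{-\nu t}+\nu^{-1})Y^2 ,
\end{equation}
and $1+\mathcal E_0$ is comparable to $Y^2$.

\emph{Step 3: dissipation of the density.} By \eqref{eq:L1} and \eqref{eq:L2},
\[
\frac{\diff}{\diff t}\int\chi\tilde r\le-c_2\|\tilde r\|_1^2+C\nu U\|\tilde r\|_0+\mu\|\tilde r\|_1\|\nabla\Delta\chi\|_0+C(\|\tilde r\|_0+U)Y .
\]
Interpolation gives $\|r\|_0^2\le C\|\varrho\|_{m-1}A\le CY$, and $\|\tilde r-r\|_0\le CY/\nu^2$. So $\|\tilde r\|_0^2\le CY+CY^2/\nu^4$. For $K\ge1$ and $\nu$ large in terms of $K$, Young's inequality then yields
\[
\frac K\nu\frac{\diff}{\diff t}\int\chi\tilde r\le-\frac{c_2K}\nu\|\tilde r\|_1^2+\frac{c_1}2\nu U^2+c_1\mu\|\nabla\Delta\chi\|_0^2+\frac{4Y^2+CK^4}\nu .
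\]
We add this to \eqref{eq:E0}, fix $K$ large, and then fix $\nu_0$. The functional $\mathcal E=\mathcal E_0+K\nu^{-1}\int\chi\tilde r$ is comparable to $\mathcal E_0$, and
\[
\mathcal E'+\mathcal E/\nu\le Ce^{-\nu t}(1+\mathcal E)+C/\nu .
\]
Gronwall's lemma gives $\mathcal E(t)\le C(1+\mathcal E(0))\le CZ(0)^2$. With \eqref{eq:y}, this is (A).

\emph{Step 4: relaxation.} By (A), $\nabla\Phi$ is bounded in $H^{m-4}$ and the right-hand side of \eqref{eq:g} is bounded in $H^{m-4}_{3q}$, by constants depending on $R_1$. The usual Sobolev estimate for transport equations gives, in an equivalent norm,
\[
\frac{\diff}{\diff t}\|g\|_{s,q'}+\big(\nu-C(R_1)\big)\|g\|_{s,q'}\le C(R_1).
\]
This proves (B).
\end{proof}

\section{The limit $\eps\to0$}\label{sec:limit}

Besides Theorem~\ref{thm:unif}, we need three lemmas. The first provides approximate solutions, the second identifies their limit, and the third compares this limit with $\bar\varrho$.

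\begin{lemma}\label{lem:approx}
For $\mu>0$ and smooth data with $\varrho(0)$ taking values in $I$, system \eqref{eq:ext} has a local smooth solution. It can be continued as long as $Z$ stays bounded and $\varrho$ stays in a compact subset of $I$.
\end{lemma}

\begin{lemma}\label{lem:equiv}
Let $\mu=0$. A solution of \eqref{eq:V}, with $\psi$ defined by $\dv(\varrho\nabla\psi)=\dv J$, solves \eqref{eq:ext}. Conversely, consider a solution of \eqref{eq:ext} with $Z+\|g\|_{m-4,3q}$ bounded, which satisfies \eqref{eq:H} with $\delta$ small. If it is compatible at $t=0$, then it stays compatible and $f$ solves \eqref{eq:V}.
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $f$ solve \eqref{eq:V} on $[0,t_*]\subset[0,\nu T]$, with $\varrho\in I_0$, $\|\varrho\|_{m+1}\le C$ and $\|g(t)\|_{m-4,3q}\le C(e^{-\nu t/2}+\nu^{-1})$. Then, for large $\nu$ and $0\le t\le t_*$,
\[
\|\varrho(t)-\bar\varrho(t/\nu)\|_0\le C'\big(\|\varrho(0)-\bar\varrho(0)\|_0+\nu^{-1}\|J(0)\|_1+\nu^{-2}\big),
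\]
where $C'$ does not depend on $\nu$ or $t_*$.
\end{lemma}

Lemma~\ref{lem:approx} is proved in Appendix~\ref{app:approx}.

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Suppose that \eqref{eq:ext1}--\eqref{eq:ext3} hold for some function $\varpi$. Then
\begin{align*}
(\p_t+\nu)(\varrho u)&=-\dv(\varrho u\otimes u)+\varrho\nabla\varpi-\nabla\varrho-\varrho\nabla\Phi,\\
(\p_t+\nu)J&=-\dv P-\nabla\varrho-(\varrho+e)\nabla\Phi .
\end{align*}
With $w=\dv(J-\varrho u)$, we obtain
\begin{equation}\label{eq:ew}
(\p_t+\nu)e+w=0,\qquad(\p_t+\nu)w+\dv\dv(P-\varrho u\otimes u)+\dv(e\nabla\Phi)+\dv(\varrho\nabla\varpi)=0 .
\end{equation}
For a solution of \eqref{eq:V} we have $e=w=0$, and we define $\varpi$ by \eqref{eq:ext2}. Then \eqref{eq:ew} is exactly \eqref{eq:ext4}.

Conversely, insert \eqref{eq:ext4} in \eqref{eq:ew} and put $\tilde w=w-|D|e$. The functions $e$ and $\tilde w$ have mean zero, and
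\[
(\p_t+\nu+|D|)e=-\tilde w,\qquad(\p_t+\nu+|D|)\tilde w=2|D|\dv(eu)-\dv(e\nabla\Phi).
\]
Hence
\begin{multline*}
\frac12\frac{\diff}{\diff t}\big(\|\nabla e\|_0^2+\|\tilde w\|_0^2\big)+\||D|^{3/2}e\|_0^2+\||D|^{1/2}\tilde w\|_0^2\\
\le(1+C\delta)\||D|^{3/2}e\|_0\||D|^{1/2}\tilde w\|_0+C\|\nabla e\|_0\|\tilde w\|_0 .
\end{multline*}
If $C\delta\le1$, Gronwall's lemma gives $e=\tilde w=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The equation $(\p_t+\nu)J=-\dv P-\nabla\varrho-\varrho\nabla\Phi$ gives $\|J(t)\|_1\le\|J(0)\|_1+C/\nu$. The second moment satisfies
\[
(\p_t+\nu)P=-\dv\int\xi\otimes\xi\otimes\xi\,g\diff\xi-\nabla\Phi\otimes J-J\otimes\nabla\Phi+(\dv J)\,\mathrm{Id}.
\]
The right-hand side is linear in $g$, so $\|P(t)\|_2\le C(e^{-\nu t/2}+\nu^{-2})$.

The corrected density $\sigma=\varrho-\nu^{-1}\dv J$ solves $\nu\p_t\sigma=\mathcal C(\varrho)+\dv\dv P$. For large $\nu$ it takes values in a fixed compact subset of $I$, and $\|\mathcal C(\varrho)-\mathcal C(\sigma)\|_0\le C\|J\|_5/\nu$. Therefore
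\[
\nu\p_t\sigma=\mathcal C(\sigma)+S,\qquad\|S(t)\|_0\le C(e^{-\nu t/2}+\nu^{-2}).
\]
Let $z=\sigma-\bar\varrho(\cdot/\nu)$, and let $\mathsf p$ satisfy $\mathsf p'(s)=1+sV'(s)$. Then
\[
\nu\p_tz=-\kappa\dv(\bar\varrho\nabla\Delta z)-\kappa\dv(z\nabla\Delta\sigma)+\Delta\big(\mathsf p(\sigma)-\mathsf p(\bar\varrho)\big)+S .
\]
We multiply by $z$ and use that $\bar\varrho$ is bounded from below. This gives
\[
\frac\nu2\frac{\diff}{\diff t}\|z\|_0^2+c\|\Delta z\|_0^2\le C\|z\|_0^2+\|S\|_0\|z\|_0 .
\]
Since $t_*\le\nu T$, we obtain $\|z(t)\|_0\le C(\|z(0)\|_0+\nu^{-2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $I_0$ containing the range of $\bar\varrho$ in its interior, and $R=1+\sup_t\|\bar\varrho(t)\|_{m-1}$. Let $\delta$ be given by Theorem~\ref{thm:unif} and Lemma~\ref{lem:equiv}.

The embedding of $H^{m+1}\times H^m\times H^{m-4}_{3q}$ in $H^{m-1}\times H^{m-1}\times H^{m-5}_{2q}$ is compact. We will use the following consequence.
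\begin{itemize}
\item[($*$)] If $(\varrho-\bar\varrho,u,g)$ lies in a fixed bounded set of the first space and is small enough in $L^2\times L^2\times\cH$, then it is as small as we wish in the second space. In particular, \eqref{eq:H} then holds strictly, with $\varrho$ in the interior of $I_0$.
\end{itemize}
For compatible states, $\|u\|_0\le C\|g\|_\cH$. So for small $\delta_0$, the compatible state defined by $f^0$ satisfies \eqref{eq:H} strictly.

Smooth functions with compact support in $\xi$ are dense in $\cX$, as one sees by mollifying first in $x$. Take such functions $f^0_\mu\to f^0$ in $\cX$, and complete them into compatible data. For small $\mu$ they satisfy $Z(0)+\|g(0)\|_{m-4,3q}\le R_1$, where $R_1$ depends on $R_0$ but not on $\delta_0$ or $\nu$.

Fix $\nu$ large. Let $[0,t_\mu]$ be the largest subinterval of $[0,\nu T]$ on which the solution given by Lemma~\ref{lem:approx} exists and satisfies \eqref{eq:H}. By Theorem~\ref{thm:unif} and the continuation criterion, either $t_\mu=\nu T$ or \eqref{eq:H} is not strict at time $t_\mu$. We extend the solution by its value at $t_\mu$ for later times.

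Theorem~\ref{thm:unif} bounds $(\varrho,u,g)$ in the first space above, uniformly in $\mu$. The equations bound the time derivatives in $L^2\times L^2\times\cH$. By Ascoli's theorem, along a sequence $\mu\to0$, we have $t_\mu\to t_*$ and $(\varrho,u,g)$ converges uniformly in time in the second space. On $[0,t_*]$ the limit solves \eqref{eq:ext} with $\mu=0$, and satisfies \eqref{eq:H} and the bounds of Theorem~\ref{thm:unif}. By Lemma~\ref{lem:equiv} it solves \eqref{eq:V}.

Lemma~\ref{lem:compare} and (B) now give, on $[0,t_*]$,
\begin{equation}\label{eq:close}
\|\varrho(t)-\bar\varrho(t/\nu)\|_0+\|u(t)\|_0+\|g(t)\|_\cH\le C(\delta_0+\nu^{-1}),
\end{equation}
with $C$ independent of $\delta_0$, $\nu$ and $t_*$. By ($*$), for $\delta_0$ and $\eps_0$ small, the limit satisfies \eqref{eq:H} strictly on $[0,t_*]$. By uniform convergence, the approximations then satisfy \eqref{eq:H} strictly at time $t_\mu$ when $\mu$ is small. Hence $t_\mu=\nu T$ and $t_*=\nu T$.

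In the original time variable, Theorem~\ref{thm:unif} is \eqref{eq:bounds} and Lemma~\ref{lem:compare} is \eqref{eq:rate}. Integrating \eqref{eq:V} along characteristics shows that $f\ge0$. Uniqueness is proved in Appendix~\ref{app:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $I_0$ and $R$ so that the first two conditions in \eqref{eq:H} hold strictly on the trajectory of $\bar\varrho$ and on the closed $\eta_0$-neighbourhood of $\cM$. Let $C_*$ be the resulting bound on $\|\varrho\|_{m+1}$ given by (A). It does not depend on the length of the time interval.

The functions with the mass of $\bar\varrho$ such that $\|\varrho\|_{m+1}\le C_*$ and $\dist(\varrho,\cM)=\eta$ form a compact subset of $H^{m-1}$. On this set, $\cG\ge\cG(\cM)+\gamma$ for some $\gamma>0$. Choose $T$ such that
\[
\dist(\bar\varrho(T),\cM)<\eta/2,\qquad\cG(\bar\varrho(T))<\cG(\cM)+\gamma/2 .
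\]
We repeat the previous proof on $[0,\nu T']$, for an arbitrary $T'>T$. We only need to check that the limit satisfies \eqref{eq:H} strictly on $[0,t_*]$, for $\delta_0$ and $\eps_0$ independent of $T'$. For $u$ and $g$ this follows from (B) and the compact embedding, at all times. For $\varrho$ it follows from \eqref{eq:close} up to time $\nu T$.

For later times we use the H theorem of \cite[Section 4]{TN}. The functional
\[
\mathcal F(f)=\iint f\log\frac f{\varrho M}\diff x\diff\xi+\cG(\varrho)\ \ge\ \cG(\varrho)
\]
does not increase, its dissipation being $\nu\iint(f-\varrho M)\log\frac f{\varrho M}\ge0$. The computation applies to our solutions, which are classical, nonnegative and $O(\jx^{-2q})$: one replaces $\log f$ by $\log(f+s)$ and lets $s\to0$.

By \eqref{eq:close}, ($*$) and dominated convergence, for small $\delta_0$ and $\eps_0$ we have $\dist(\varrho,\cM)<\eta$ and $\mathcal F(f)<\cG(\cM)+\gamma$ at time $\nu T$. Afterwards $\cG(\varrho)<\cG(\cM)+\gamma$, so $\dist(\varrho,\cM)$ never reaches $\eta$. Thus \eqref{eq:H} stays strict and $t_*=\nu T'$. By uniqueness, the solutions obtained for different $T'$ define a global solution.
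\end{proof}

\section{Conclusion}\label{sec:concl}

The kinetic model of Takata and Noguchi needs no mollification near local equilibrium. It has a unique strong solution, and its hydrodynamic limit is the local Cahn-Hilliard equation with the van der Waals potential.

Our results stop when $\bar\varrho$ loses regularity or reaches the boundary of $I$. We do not construct weak solutions of \eqref{eq:V} with finite free energy, and we do not treat the simultaneous limit in which $\eps$ and the mollification length of \cite{EMPS} both vanish. It would also be interesting to replace closeness to the Maxwellian by a Penrose condition on $f^0$, and to allow the density dependent collision frequency of \cite{TN}.

\appendix

\section{Averaging and Penrose estimates}\label{app:avg}

We prove Lemma~\ref{lem:kin}. Throughout, $\mathcal J$ is a time interval with left endpoint $t_0$ and length at most $\ell\le1$, and $L^2H^s=L^2(\mathcal J;H^s(\T^d))$. For an amplitude $\mathsf B(t,s,x,w)$ we set
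\[
|\mathsf B|_*=\sup\ \langle w\rangle^{d+1}\sum_{|\gamma|\le d+4}|\p^\gamma_{x,w}\mathsf B| .
\]

\begin{lemma}\label{lem:K}
The operator $K_{\mathsf B}\varphi(t,x)=\int_{\mathcal J}\int_{\R^d}\mathsf B(t,s,x,w)\,\varphi(s,x-(t-s)w)\diff w\diff s$ satisfies
\[
\|K_{\mathsf B}\varphi\|_{L^2H^{1/2}}\le C|\mathsf B|_*\|\varphi\|_{L^2H^{-1/2}} .
\]
\end{lemma}

\begin{proof}
Expand $\mathsf B=\sum_le^{il\cdot x}\mathsf B_l$, and let $\hat{\mathsf B}_l$ be the Fourier transform of $\mathsf B_l$ in $w$. Then
\[
K_{\mathsf B}\varphi=\sum_le^{il\cdot x}\sum_ke^{ik\cdot x}\int_{\mathcal J}\hat{\mathsf B}_l\big(t,s,(t-s)k\big)\hat\varphi(s,k)\diff s,
\]
and $|\hat{\mathsf B}_l(t,s,y)|\le C|\mathsf B|_*\langle l\rangle^{-d-2}\langle y\rangle^{-2}$. Since $\int_{-1}^1\langle sk\rangle^{-2}\diff s\le C/\langle k\rangle$, Young's inequality in time shows that the sum over $k$ gains one derivative. Multiplication by $e^{il\cdot x}$ has norm at most $C\langle l\rangle^{1/2}$ on $H^{1/2}$, so the sum over $l$ converges.
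\end{proof}

\begin{lemma}[Penrose inequality]\label{lem:Penrose}
Let $L(z)=\int_0^\infty se^{-s^2/2}e^{-zs}\diff s$ and $\mathcal D(z)=(1+z)^2L(z)$. There is $c_0>0$ such that $|1-\vartheta+\vartheta\mathcal D(z)|\ge c_0$ for all $\vartheta\in[0,1]$ and $\operatorname{Re}z\ge0$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote expectation for a standard Gaussian variable $v$. For $\operatorname{Re}z>0$,
\begin{equation}\label{eq:Lz}
L(z)=\mathbb E\,\frac{iv}{z+iv}=\mathbb E\,\frac{v^2}{z^2+v^2}.
\end{equation}
Thus $zL(z)=\mathbb E\big[v^2/(z+v^2/z)\big]$ has positive real part. For $z=iy\ne0$, we also have $\operatorname{Re}(zL(z))=\sqrt{\pi/2}\,y^2e^{-y^2/2}>0$. So for $z\ne0$, the number $\mathcal D(z)=(2+z+1/z)\cdot zL(z)$ is a product of two numbers with positive real part, and it does not belong to $(-\infty,0]$.

Moreover $\mathcal D(0)=1$, and integration by parts gives $L(z)=z^{-2}+O(|z|^{-4})$, so $\mathcal D\to1$ at infinity. The closure of the range of $\mathcal D$ is therefore a compact set disjoint from $(-\infty,0]$. The segments joining its points to $1$ form a compact set which does not contain $0$.
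\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kin}]
Replacing $h$ by $e^{\nu t}h$, we study $\cT h=b\cdot\nabla p+S$, where now $p=Q\cB h$. We claim that, for $\ell$ and $\delta$ small,
\begin{equation}\label{eq:short}
\sup_{\mathcal J}\|h\|_\cH\le C_0H_0,\qquad H_0:=\|h(t_0)\|_\cH+\int_{\mathcal J}\|S\|_\cH\diff s .
\end{equation}
Iterating \eqref{eq:short} gives a growth rate at most $\ell^{-1}\log C_0$. This proves the lemma when $\nu\ge2\ell^{-1}\log C_0$.

\emph{Step 1: characteristics.} Let $(X,\Xi)(s;t,x,\xi)$ be the characteristic of $\cT$ passing through $(x,\xi)$ at time $t$. The flow preserves measure. We denote by $\mathcal S(t,s)$ the solution operator of $\cT h=0$, which is bounded on $\cH$ for $t,s\in\mathcal J$. By \eqref{eq:low},
\[
\Xi=\xi+O(\ell),\qquad X=x-(t-s)w,\qquad w=\xi+O(\ell),
\]
where the errors are measured in $C^{d+5}_{x,\xi}$. For small $\ell$, the map $\xi\mapsto w$ is a diffeomorphism. With this change of variables, an operator
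\begin{equation}\label{eq:A}
\varphi\mapsto\int_{\mathcal J}\int_{\R^d}\mathsf A(t,s,x,\xi)\,\varphi\big(s,X(s;t,x,\xi)\big)\diff\xi\diff s
\end{equation}
takes the form $K_{\mathsf B}$, with $|\mathsf B|_*\le C|\mathsf A|_*$.

\emph{Step 2: gain of half a derivative.} Let $\mathsf c(s,x,\xi)$ and its derivatives in $(x,\xi)$ up to order $d+4$ be $O(\jx^{-(d+1)/2})$. Then, for any $t'\in\mathcal J$,
\begin{equation}\label{eq:TT}
\Big\|\int_{\mathcal J}\mathsf c(s,x,\xi)\,\varphi\big(s,X(s;t',x,\xi)\big)\diff s\Big\|_{L^2_{x,\xi}}\le C\|\varphi\|_{L^2H^{-1/2}} .
\end{equation}
Indeed, write the square of the norm as a double integral over times $(t,s)$, and take the state of the characteristic at time $t$ as the variable of integration. The result is the pairing of $\varphi$ with an operator \eqref{eq:A} applied to $\varphi$, where $|\mathsf A|_*\le C$. Lemma~\ref{lem:K} gives \eqref{eq:TT}.

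Let $\omega(\xi)$ be a monomial of degree at most two, and set $h_p(t)=\int_{t_0}^t\mathcal S(t,s)(b\cdot\nabla p)(s)\diff s$. We use \eqref{eq:TT} first with $t'=t$ and $\mathsf c=\mathbf 1_{s<t}\jx^qb(s,X,\Xi)$. We then use it by duality, with $t'=t_0$ and $\mathsf c=\jx^{-q}\omega(\Xi)$. This gives
\begin{equation}\label{eq:half}
\sup_{\mathcal J}\|h_p\|_\cH\le C\|p\|_{L^2H^{1/2}},\qquad\Big\|\int\omega\,\mathcal S(\cdot,t_0)h_0\diff\xi\Big\|_{L^2H^{1/2}}\le C\|h_0\|_\cH .
\end{equation}
By Duhamel's formula and Minkowski's inequality,
\begin{equation}\label{eq:rest}
\sup_{\mathcal J}\|h-h_p\|_\cH+\|\cB(h-h_p)\|_{L^2H^{1/2}}\le CH_0 .
\end{equation}
It remains to show that $\|p\|_{L^2H^{1/2}}\le CH_0$.

\emph{Step 3: comparison with free transport.} Let $h_p^0$ solve $(\p_t+\xi\cdot\nabla_x)h^0_p=\nabla M\cdot\nabla p$ with $h_p^0(t_0)=0$. The moment $\int\omega h_p\diff\xi$ is the operator \eqref{eq:A} applied to $\nabla p$, with $\mathsf A=\mathbf 1_{s<t}\,\omega(\xi)b(s,X,\Xi)$. Since $b=\nabla M+\nabla_\xi g/\varrho$, Step 1 and \eqref{eq:low} give
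\[
\big|\mathsf B-\mathbf 1_{s<t}\,\omega(w)\nabla M(w)\big|_*\le C(\ell+\delta).
\]
The amplitude we have subtracted is that of $\int\omega h^0_p\diff\xi$. Also, $\cB-\cB_0$ contains the factor $u$, which is $O(\delta)$ in $C^1$. Lemma~\ref{lem:K} and \eqref{eq:rest} therefore yield
\begin{equation}\label{eq:Volterra}
\|p-Q\cB_0h^0_p\|_{L^2H^{1/2}}\le CH_0+C(\ell+\delta)\|p\|_{L^2H^{1/2}} .
\end{equation}

\emph{Step 4: inversion.} The map $p\mapsto\cB_0h^0_p$ is a causal convolution in time on each Fourier mode. For $k\ne0$, let $v=\xi\cdot k/|k|$, and write the Laplace variable as $|k|z$. Then
\[
\widehat{\cB_0h}=\int(1-iv)^2\hat h\diff\xi,\qquad\hat h^0_p=-\frac{iv}{z+iv}M\hat p .
\]
We expand $(1-iv)^2=\big((1+z)-(z+iv)\big)^2$ and use \eqref{eq:Lz}. This gives
\[
\widehat{\cB_0h^0_p}=-\mathbb E\,\frac{(1-iv)^2\,iv}{z+iv}\,\hat p=\big(1-\mathcal D(z)\big)\hat p .
\]
So $p\mapsto p-Q\cB_0h^0_p$ has symbol $1-\vartheta+\vartheta\mathcal D(z)$, with $\vartheta=\Theta(\mu k)$. By Lemma~\ref{lem:Penrose} and the Paley-Wiener theorem, it has a causal inverse of norm at most $1/c_0$ on $L^2H^{1/2}$. The mode $k=0$ of $p$ vanishes. We now fix $\ell$ and $\delta$ so small that the last term of \eqref{eq:Volterra} is absorbed. Then $\|p\|_{L^2H^{1/2}}\le CH_0$, and \eqref{eq:short} follows from \eqref{eq:half} and \eqref{eq:rest}.
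\end{proof}

\section{Approximate solutions}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Here constants may depend on $\mu$ and $\nu$. Take $\psi$ in a ball of $L^\infty H^{m+1}\cap L^2H^{m+3}$ on a short interval $[0,t_1]$. The linear equation \eqref{eq:ext1} gives $\varrho\in L^\infty H^{m+1}$, with values in a compact subset of $I$. Then $\nabla\Phi\in L^\infty H^{m-4}$, and the linear equation \eqref{eq:ext3} gives $f\in L^\infty H^{m-4}_q$. We define $\varpi$ by \eqref{eq:ext4} and solve
\[
(\p_t+\nu+\mu\Delta^2)\psi^{\rm new}=\kappa\Delta\varrho-V(\varrho)-\log\varrho-\tfrac12|\nabla\psi|^2+Q\varpi .
\]
Since $Q$ has finite rank, the right-hand side is bounded in $L^\infty H^{m-1}$. It is therefore $O(t_1^{1/2})$ in $L^2H^{m-1}$. By parabolic regularity, $\psi\mapsto\psi^{\rm new}$ preserves a ball for small $t_1$. The same estimates with one derivative less show that it is a contraction in $L^\infty H^m\cap L^2H^{m+2}$. This gives a local solution.

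Suppose that $Z$ is bounded and that $\varrho$ stays in a compact subset of $I$. For every $s\ge m+1$, the usual product and commutator estimates give
\[
\frac{\diff}{\diff t}\big(\|\varrho\|_s^2+\|\psi\|_s^2\big)+\mu\|\Delta\psi\|_s^2\le C_s\big(1+\|\varrho\|_s^2+\|\psi\|_s^2\big),
\]
because all terms with more than $s$ derivatives can be absorbed by the viscosity. So $\varrho$ and $\psi$ stay smooth. Then $f$, which solves a linear transport equation with a smooth force, stays smooth and rapidly decaying. The solution can thus be continued.
\end{proof}

\section{Uniqueness}\label{app:uniq}

Let $f$ be the solution constructed in Section~\ref{sec:limit}, which satisfies \eqref{eq:H}. Let $f'$ be any solution with the same initial data; no smallness is assumed on $f'$. By Lemma~\ref{lem:equiv}, both solve \eqref{eq:ext} with $\mu=0$, $Q=1$ and $e=0$. Set
\[
r=\varrho'-\varrho,\qquad\chi=\psi'-\psi,\qquad h=g'-g+\nabla\chi\cdot\nabla_\xi f,\qquad z=\|r\|_1+\|\chi\|_1+\|h\|_\cH .
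\]
The constants $C'$, and those in $O(z)$, may depend on $\nu$ and on both solutions. By interpolation with the bounds in $\cX$,
\[
\|r\|_{C^4}+\|\chi\|_{C^4}+\|f'-f\|_{1,q}\le C'z^{1/2}.
\]
So all terms below which are quadratic in the differences are $O(z)$.

We check that $(r,\chi,h)$ solves \eqref{eq:L} with $j=0$ and
\begin{equation}\label{eq:diffS}
\|S_1\|_1+\|\nabla S_2\|_0+\|S_3\|_\cH\le C'z .
\end{equation}
Subtracting the continuity equations gives \eqref{eq:L1}, with $S_1=-r\dv u-\dv(r\nabla\chi)$.

Subtracting the equations \eqref{eq:ext4} shows that $\dv(\varrho\nabla(\varpi'-\varpi))$ is $O(z)$ in $H^{-2}$. By duality, $\|\varpi'-\varpi\|_0\le C'z$. Subtracting the identities \eqref{eq:varpi} then gives
\[
\varrho(\varpi'-\varpi)=\cB(g'-g)+2\cR:(\varrho u\otimes\nabla\chi)+2|D|^{-1}\dv(\varrho\nabla\chi)+O_1(z).
\]
The computation leading to \eqref{eq:topvarpi} turns this into $\varpi'-\varpi=\varrho^{-1}\cB h-\zeta\cdot\nabla\chi+O_1(z)$. With \eqref{eq:ext2}, we obtain \eqref{eq:L2}.

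Finally,
\[
(\cT+\nu)(g'-g)=\nabla(\Phi'-\Phi)\cdot\nabla_\xi f+\varrho M\Delta\chi+O_\cH(z).
\]
The last part of the proof of Proposition~\ref{prop:top}, with $\Gamma(\varphi)$ replaced by $\nabla\varphi\cdot\nabla_\xi f$, gives \eqref{eq:L3} and completes the proof of \eqref{eq:diffS}.

We apply Propositions~\ref{prop:kin} and~\ref{prop:fluid} with $\theta=1$. Since $z(0)=0$, they give
\[
\|h(t)\|_\cH\le\frac C\nu\|r(t)\|_1+C'\int_0^tz\diff s,\qquad E(t)\le C'\int_0^tz^2\diff s .
\]
Moreover, $\|r\|_1+\|\chi\|_1\le CE^{1/2}+C\|h\|_\cH/\nu$. The constants $C$ do not depend on $\nu$, so for $\nu\ge\nu_0$ we obtain $z(t)^2\le C'\int_0^tz^2\diff s$. Hence $z=0$ and $f'=f$. \qed

\end{document}
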